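# Scattering in Anti-de Sitter Space and Factorization for Arbitrary Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for the contribution of a primary operator of arbitrary spin $J$, with all its descendants, to an $n$-point function in CFT$_d$. It fixes the residue at every pole of an AdS$_{d+1}$ exchange amplitude in Mellin space in terms of the two sub-amplitudes. Each residue is a sum of at most $\lfloor (J+2)^2/4\rfloor$ factorized terms, built from Gegenbauer polynomials in shift operators, with terminating ${}_3F_2$ coefficients. For conserved currents of any spin the coefficients are simple products. The sum over poles converges whenever a sphere separates the two groups of points. It equals a finite sum of scalar AdS propagators integrated over two convex hulls. External operators may carry spin, and we also give a less compact formula for exchanges of mixed symmetry.

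## 1. Introduction

The operator product expansion (OPE) decomposes a conformal correlator into contributions of primary operators and their descendants. In AdS/CFT one such family is the set of one-particle states of a bulk field.

Liu [1] made this explicit for the four-point exchange diagram of a scalar field. He wrote the diagram as a Mellin integral and showed that one of its three sequences of poles reproduces the conformal partial wave of the dual operator $O$. The $m$-th pole collects $(\partial^2)^mO$ and its traceless derivatives.

The $n$-point setting for this statement is the Mellin representation [2,3],

$$\langle O_1\cdots O_n\rangle=\int[d\gamma]\,M(\gamma)\prod_{I<K}\Gamma(\gamma_{IK})\,(x_{IK}^2)^{-\gamma_{IK}},\qquad \sum_{K\ne I}\gamma_{IK}=\Delta_I .\tag{1.1}$$

Divide the points into a left group $a,b\le k$ and a right group $i,j>k$. A primary of dimension $\Delta$ and spin $J$ exchanged between the groups produces poles

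$$M\approx\frac{Q_m}{\gamma_{LR}-\tau-2m},\qquad \gamma_{LR}=\sum_{a,i}\gamma_{ai},\quad \tau=\Delta-J,\quad m=0,1,2,\dots\tag{1.2}$$

Two questions arise.

1. How is $Q_m$ expressed through the Mellin amplitudes $M_L,M_R$ of the two correlators that contain $O$?
2. Where does the resulting series converge, and what is its sum?

For $n=4$ the residues are Mack's polynomials [2]. For general $n$ the scalar case was solved in [4]. Gonçalves, Penedones and Trevisani [5] solved $J=1,2$. They conjectured $Q_0$ for all $J$, but the complexity of their spin-two result led them to doubt that a closed formula exists for all $J$ and $m$. Their formulas are a basic input to the bootstrap of higher-point holographic correlators, see e.g. [6].

The strongest result we know is that of Huang and Tang [7]. They defined Mellin amplitudes for spinning external operators and gave an algorithm, based on the Casimir equation and an algebra of shift operators, for deriving factorization formulas. They obtained explicit results up to $J=4$ and also discussed mixed symmetry.

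Here we answer both questions for all $J$. The residue becomes diagonal in a suitable basis of shift operators $\Psi_{pqr}$,

$$Q_m\propto\sum_{p+q+r=m}w_{pqr}\,\{\Psi_{pqr}M_L,\Psi_{pqr}M_R\},\tag{1.3}$$

with all ingredients given in (2.3)–(2.6). At fixed $q,r$ the sum over $p$ is the tower of a scalar of dimension $\Delta+q$. A spinning exchange is thus made of finitely many towers of the kind found in [1].

The method is to remove traces in embedding space, treating the position of $O$ as a row of length $-\Delta$ in a Young diagram. This viewpoint also underlies [7]. For polynomials, the removal of traces through the dual symplectic algebra is classical [8], and explicit projectors are constructed in [9]. The new ingredients are the diagonal solution (1.3), its counterpart for conserved currents, and the resummation (4.2). The last is an $n$-point relative of the geodesic Witten diagrams of [10].

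Section two states the results. Section three expresses a partial wave through a pairing of functions on embedding space, and section four evaluates it. Section five treats exchange diagrams and compares with known cases. Appendix A collects integrals and normalizations. Appendices B and C solve the Casimir equation for generic and for conserved operators.

## 2. Exchange of an operator with spin

We take $d\ge3$ and use the embedding formalism [11], with

$$U\cdot V=\vec U\cdot\vec V-\tfrac12(U^+V^-+U^-V^+),\qquad P(x)=(1,x^2,x),\qquad P_{IK}=-2P_I\cdot P_K .$$

The exchanged operator has two-point function

$$\langle O(X,Z)O(P,V)\rangle=(-2X\cdot P)^{-\Delta}\Big[Z\cdot V-\frac{(X\cdot V)(Z\cdot P)}{X\cdot P}\Big]^J .\tag{2.1}$$

We abbreviate

$$\nu=\Delta-\tfrac d2,\qquad \sigma=\Delta-J-d+2,\qquad \eta=\sigma-\nu,\qquad \mathcal N=\frac{2^J(\Delta+J-1)\Gamma(\Delta-1)}{J!}.$$

### 2.1 Mellin amplitudes and shift operators

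External operators are scalars until section 4.3. The correlator $L=\langle O(X,Z)O_1\cdots O_k\rangle$ is written as

$$L=\int[d\gamma]\prod_{a<b}\Gamma(\gamma_{ab})P_{ab}^{-\gamma_{ab}}\int_0^\infty\prod_a ds_a\,s_a^{\gamma_a-1}e^{2s_aX\cdot P_a}\;M_L(\gamma;\zeta_a=2s_aZ\cdot P_a).\tag{2.2}$$

Here $\gamma_a=\Delta_a-\sum_{b\neq a}\gamma_{ab}$ and $\sum_a\gamma_a=\tau$. The amplitude $M_L$ is a homogeneous polynomial of degree $J$ in the $\zeta_a$. Its coefficients are $2^{-J}$ times the amplitudes of [5]. With $\partial_a=\partial/\partial\zeta_a$, it obeys the transversality condition

$$\sum_a(\gamma_a+\zeta_a\partial_a)\partial_aM_L=0,$$

which says that $X\cdot\partial_ZL=0$ for all $X,Z$.

We assume that the contours are straight, that $\mathrm{Re}\,\gamma_a>0$, and that $M_L\prod\Gamma(\gamma_{ab})$ is absolutely integrable along them. The right correlator $R$ and its amplitude $M_R$ are treated in the same way.

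Let $T_{ab}M=\gamma_{ab}\,M(\gamma_{ab}+1)$, the other $\gamma_{a'b'}$ being held fixed. Define the commuting operators

$$\hat A=\sum_{a<b}T_{ab},\qquad \hat B=\sum_{a<b}T_{ab}(\partial_a+\partial_b),\qquad \hat C=\sum_{a<b}T_{ab}\,\partial_a\partial_b,\tag{2.3}$$

and likewise on the right. Shifts of this kind already occur in [5,7]. Left and right polynomials are joined by

$$\{f,g\}=\prod_{a,i}(1+\partial_a\partial_i)^{-\gamma_{ai}}\,f\,g\,\Big|_{\zeta=0}.\tag{2.4}$$

### 2.2 The residues

Introduce the polynomials

$$\Psi_{pqr}=A^p\,\Phi_q\,C^r,\qquad \Phi_q=\sum_{2j\le q}\frac{q!\,(AC)^jB^{q-2j}}{j!\,(q-2j)!\,(1-\nu-q)_j}.\tag{2.5}$$

The polynomial $\Phi_q$ is a homogeneous form of the Gegenbauer polynomial $C_q^{(\nu)}(B/2\sqrt{AC})$. Introduce also the numbers

$$w_{pqr}=\frac{\nu}{\nu+q}\;\frac{{}_3F_2(-r,\;q+1,\;2\nu+q;\;\nu+q+1,\;\sigma+q;\;1)}{p!\,q!\,r!\,(\nu+q+1)_p\,(\sigma)_q\,(\eta)_r},\tag{2.6}$$

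where the first factor is $1$ for $q=0$.

Let $G_O$ be the $n$-point function with the projector onto the family of $O$ inserted between the two groups.

**Theorem 1.** *Let $\Delta$ lie strictly above the unitarity bound. Then*

$$G_O=-\frac12\sum_{m\ge0}\int_{\gamma_{LR}=\tau+2m}[d\gamma]\;Q_m\prod_{I<K}\Gamma(\gamma_{IK})P_{IK}^{-\gamma_{IK}},\tag{2.7}$$

*where, with $\Psi_{pqr}$ evaluated on the operators (2.3),*

$$\boxed{\;Q_m=-2\mathcal N\sum_{\substack{p+q+r=m\\ q+2r\le J}}w_{pqr}\,\{\Psi_{pqr}M_L,\;\Psi_{pqr}M_R\}\;}\tag{2.8}$$

*The series (2.7) converges absolutely whenever a sphere strictly separates the two groups.*

The right side of (2.7) is what the poles (1.2) contribute to (1.1), and it is the sense in which we call $Q_m$ the residue. (For $n>d+2$, Gram relations make Mellin amplitudes non-unique.) In each term the $\gamma_{ab}$ and $\gamma_{ij}$ run over the shifted contours of $L$ and $R$. The Pochhammer factors produced by the $T$'s are absorbed into the Gamma functions.

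### 2.3 Conserved currents

For $J\ge1$ and $\Delta=J+d-2$ we have $\sigma=0$, and (2.6) is singular. In this case the amplitudes obey the conservation condition [5]

$$\nu\hat BM_L=\Big(\sum_a\zeta_a\Big)\hat CM_L,\tag{2.9}$$

and similarly for $M_R$.

**Theorem 2.** *For a conserved current whose amplitudes obey (2.9), equation (2.7) and the statement on convergence hold with*

$$Q_m=-2\mathcal N\sum_{\substack{p+r=m\\2r\le J}}v_{pr}\,\{\hat A^p\hat C^rM_L,\;\hat A^p\hat C^rM_R\},\qquad v_{pr}=\frac{\nu+1+p-r}{(\nu+1)\,p!\,r!\,(\nu+2)_p\,(-\nu)_r}.\tag{2.10}$$

## 3. Conformal partial waves in embedding space

### 3.1 An invariant pairing

Formula (2.2) defines $L$ away from the cone $X^2=X\cdot Z=Z^2=0$. Expand it with the left points near the origin. The terms lie in the space $\mathcal L$ spanned by $(X^-)^{-\beta}$, $\beta\in\Delta+\mathbb Z$, times monomials in $Z$ and in the other components of $X$. Expanding $R$ with the right points near infinity gives the space $\mathcal R$, in which $+$ and $-$ are interchanged.

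Dilatations grade $\mathcal L$ by a *weight*, which is $+1$ for $X^+,Z^+$ and $-1$ for $X^-,Z^-$. The signs are reversed in $\mathcal R$. Functions of given degrees $(-\Delta-t,\,J-l)$ in $(X,Z)$ and given weight form a finite-dimensional space. This space is zero when the weight is below $\tau+t+l$.

We pair $\mathcal L$ with $\mathcal R$ one variable at a time:

$$\langle (X^-)^{-\beta},(X^+)^{-\beta}\rangle=\frac1{\Gamma(\beta)},\qquad \langle (Y^\mp)^j,(Y^\pm)^j\rangle=(-1)^jj!,\qquad \langle (Y^\mu)^j,(Y^\mu)^j\rangle=\frac{j!}{2^j}.\tag{3.1}$$

Here $Y$ runs over the remaining components of $X$ and $Z$, and unequal powers pair to zero.

One checks on monomials that multiplication by $2V\cdot X$ is adjoint to $V\cdot\partial_X$, and the same for $Z$. The pairing is therefore invariant under the conformal algebra. The operators

$$A=\tfrac14\partial_X^2,\qquad B=\tfrac12\partial_X\cdot\partial_Z,\qquad C=\tfrac14\partial_Z^2,\qquad E=X\cdot\partial_Z$$

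have adjoints $X^2$, $2X\cdot Z$, $Z^2$ and $F=Z\cdot\partial_X$. For a polynomial $u(A,B,C)$,

$$[u,E]=\mathsf Eu,\qquad \mathsf E=B\partial_A+2C\partial_B,\qquad [u,F]=(B\partial_C+2A\partial_B)u.\tag{3.2}$$

The monomial $A^pB^qC^r$ lowers the degrees by $(t,l)=(2p+q,\,q+2r)$.

Call a function *transverse* if $E$ annihilates it, and *harmonic* if $A,B,C,E$ all do. Harmonic functions are orthogonal to the ideal $\mathcal I$ generated by $X^2$, $X\cdot Z$, $Z^2$.

Two transverse functions that define the same tensor field differ by an element of $\mathcal I$. Indeed, in $\mathcal L$ the first two generators eliminate $X^+$ and $Z^+$, transversality eliminates $Z^-$, and the third generator removes the trace.

The right side of (2.1) is harmonic for all $X,Z$, because $P$ and $V$ span a null plane. Differentiating it in the position of the second operator at the origin assigns a harmonic function $\Lambda\psi\in\mathcal L$ to each descendant $\psi$. This assignment commutes with the conformal algebra. The same construction at infinity gives $\Lambda\psi'\in\mathcal R$ for bra states.

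An invariant pairing of descendants is fixed by its value on the primaries, which we compute in (A.1). Hence

$$\langle\psi'|\psi\rangle=\mathcal N\,\langle\Lambda\psi,\Lambda\psi'\rangle.\tag{3.3}$$

Now fix a weight. Let $\psi$ be the component of $O_1\cdots O_k|0\rangle$ with that dimension in the family of $O$, and let $\psi'$ be its analogue on the right. The corresponding term of $G_O$ is $\langle\psi'|\psi\rangle$. The corresponding terms of $L$ and $R$ satisfy

$$L\equiv\Lambda\psi,\qquad R\equiv\Lambda\psi'\pmod{\mathcal I}.\tag{3.4}$$

### 3.2 The Casimir equation

Let $4\Omega$ be the quadratic conformal Casimir acting on $(X,Z)$, minus $\Delta(\Delta-d)+J(J+d-2)$. It commutes with $A,B,C,E$. Squaring the generators gives, on functions of degrees $(-\Delta-t,\,J-l)$,

$$\Omega=\mathcal D-X^2A-(X\cdot Z)B-Z^2C+\tfrac12FE,\qquad 4\mathcal D=t(2\nu+t)+l(2\eta-2+l).\tag{3.5}$$

Consider a formal series $K=1+\cdots$ in $A,B,C,A',B',C'$, each term having the same $(t,l)$ in primed and unprimed variables. Define $K(L,R)$ by replacing each monomial $uu'$ with $\langle uL,u'R\rangle$. At a given weight this is a finite sum.

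By (3.2) and (3.5), we have $K(\Omega L,R)=0$ for all transverse $L,R$ provided that

$$\mathcal DK=\big(AA'+CC'+\tfrac12BB'-\tfrac12\mathsf E\mathsf E'\big)K\tag{3.6}$$

up to terms with $l>J$. Appendix B shows that (3.6) is solved by

$$K=\sum_{p\ge0}\ \sum_{q+2r\le J}w_{pqr}\,\Psi_{pqr}\Psi'_{pqr}.\tag{3.7}$$

**Proposition.** *Above the unitarity bound, $G_O=\mathcal N\,K(L,R)$ at every weight.*

*Proof.* Suppose first that $\mathcal D\ne0$ for all $(t,l)\neq(0,0)$ with $t\ge0$ and $0\le l\le J$. For $t=0$ this is automatic, so only a discrete set of $\Delta$ is excluded.

The operator $\Omega$ preserves the finite-dimensional space of transverse functions of degrees $(-\Delta,J)$ and the given weight. Write $L=L_0+\Omega L_1$ in this space, with $L_0$ annihilated by a power of $\Omega$.

Among the monomials $u$ with $uL_0\ne0$, choose one of maximal degree, and among those one of maximal $l$. Then $uL_0$ is harmonic, so it is an eigenvector of $\Omega$ with eigenvalue $\mathcal D$. This eigenvalue must vanish, so $u=1$. Thus $L_0$ is harmonic, and

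$$K(L,R)=K(L_0,R)=\langle L_0,R\rangle=\langle L_0,\Lambda\psi'\rangle=\langle L,\Lambda\psi'\rangle=\langle\Lambda\psi,\Lambda\psi'\rangle.\tag{3.8}$$

The third and fifth equalities use (3.4). The fourth uses $\Omega\Lambda\psi'=0$ and the self-adjointness of $\Omega$. Equation (3.3) now gives the claim.

It remains to treat the excluded dimensions. Above the unitarity bound the Gram matrix of descendants is invertible. Then (3.4) determines $\psi,\psi'$ for arbitrary transverse $L,R$, continuously in $\Delta$. Apply the identity to $(X^-)^{-\epsilon}L$ and $(X^+)^{-\epsilon}R$, and let $\epsilon\to0$. The coefficients (2.6) are regular there, so the identity persists. $\square$

Appendix C proves the same statement for conserved currents, with $K$ replaced by

$$K_c=\sum_{p\geq 0}\sum_{2r\le J} v_{pr}(AA')^p(CC')^r .$$

## 4. Evaluation of the partial wave

### 4.1 Resummation and convergence

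In (2.2) put $s_a=su_a$ with $\sum u_a=1$, and integrate over $s$. This gives

$$L=\Gamma(\Delta)\int du\,f_u(Z)\,(-2X\cdot U)^{-\Delta},\qquad U=\sum_au_aP_a.\tag{4.1}$$

The coefficients of the polynomial $f_u$ are integrable on the simplex. We write $R$ in the same way, with $f'_{u'}$ and $U'$.

On $\Gamma(\beta)(-2X\cdot U)^{-\beta}$, the derivative $\partial_X$ multiplies by $2U$ and raises $\beta$ by one. Set

$$f_u^{qr}=\Psi_{0qr}\big(U^2,\;U\cdot\partial_Z,\;\tfrac14\partial_Z^2\big)f_u .$$

Using (A.2) and summing over $p$, we find

$$G_O=\mathcal N\sum_{q+2r\le J}w_{0qr}\int du\,du'\,\frac{\Gamma(\Delta+q)\,\langle f^{qr}_u,f'^{\,qr}_{u'}\rangle}{(-2U\cdot U')^{\Delta+q}}\;{}_2F_1\Big(\frac{\Delta+q}2,\frac{\Delta+q+1}2;\nu+q+1;\frac{U^2U'^2}{(U\cdot U')^2}\Big).\tag{4.2}$$

The bracket is now the pairing of polynomials in $Z$. The point $U/\sqrt{-U^2}$ ranges over the convex hull in AdS of the left points, and similarly on the right. Up to normalization, the hypergeometric factor with its prefactor is the scalar bulk propagator of dimension $\Delta+q$ between these two points.

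So far (4.2) is an identity of formal series. To prove convergence, map the separating sphere to the unit sphere, with the left points inside. Then

$$U=(1,\;x^2+z^2,\;x),\qquad U'\propto(x'^2+z'^2,\;1,\;x'),\qquad c^2\equiv(x^2+z^2)(x'^2+z'^2)<1,$$

where $z,z'\ge0$ and the bound is uniform on the simplices.

Multiply the term of weight $w$ by $\rho^w$. The $Z$-pairing becomes a Laurent polynomial in $\rho$, and $-2U\cdot U'$ becomes proportional to $H/\rho$, with

$$H=1-2\rho\,x\cdot x'+\rho^2c^2 .$$

The argument of ${}_2F_1$ becomes $(2\rho zz'/H)^2$.

For $-1\le\theta\le1$ we have $|x\cdot x'+\theta zz'|\le c$. Hence $H-2\theta\rho zz'$ has no zero in $|\rho|<1/c$. In that disc $H\ne0$, and the argument of ${}_2F_1$ avoids $[1,\infty)$.

It follows that $\rho^{-\tau}$ times (4.2) is holomorphic in a disc of radius larger than one. By the Proposition, its Taylor series is the sum over descendants. That sum therefore converges at $\rho=1$ and equals (4.2).

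At $\rho=1$ the argument of ${}_2F_1$ lies in a compact subset of $[0,1)$. So the sum over $p$ converges absolutely and may be integrated term by term.

For $K_c$ the sum over $p$ gives ${}_2F_1(\frac\Delta2,\frac{\Delta+1}2;\nu+2;\,\cdot\,)$ and its first derivative, and the same argument applies.

### 4.2 Mellin form

Put $y_{IK}=s_Is_KP_{IK}$. On the integrand of (2.2), the operators $A,B,C$ act as

$$-\sum_{a<b}y_{ab},\qquad-\sum_{a<b}y_{ab}(\partial_a+\partial_b),\qquad-\sum_{a<b}y_{ab}\,\partial_a\partial_b .$$

The powers of $P_{ab}$ and $s_a$ in (2.2) combine into $\prod y_{ab}^{-\gamma_{ab}}\prod s_a^{\Delta_a-1}$. After a relabelling of $\gamma_{ab}$, multiplication by $y_{ab}$ is therefore $T_{ab}$.

Hence $\Psi_{pqr}L$ again has the form (2.2). Its amplitude is $(-1)^m\Psi_{pqr}M_L$, and now $\sum\gamma_a=\tau+2m$, where $m=p+q+r$. The sign cancels against the one from $R$.

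Next pair two functions of the form (2.2), with amplitudes $f$ and $g$. By (A.2), the $X$-pairing replaces the exponentials with $\exp(-\sum y_{ai})\,\delta(1-\sum_is_i)$. The $Z$-pairing gives $\exp(-\sum y_{ai}\partial_a\partial_i)fg|_{\zeta=0}$.

By Symanzik's formula (A.3), the $s$-integrals turn each factor $y_{ai}^je^{-y_{ai}}$ into $(\gamma_{ai})_j\Gamma(\gamma_{ai})P_{ai}^{-\gamma_{ai}}$. They also impose $\sum_i\gamma_{ai}=\gamma_a$ and $\sum_a\gamma_{ai}=\gamma_i$. These are the constraints of (1.1), together with $\gamma_{LR}=\tau+2m$. Finally,

$$\sum_j\frac{(\gamma_{ai})_j}{j!}(-\partial_a\partial_i)^j=(1+\partial_a\partial_i)^{-\gamma_{ai}},$$

which produces the bracket (2.4). This proves Theorems 1 and 2.

### 4.3 External operators with spin

Section 3 made no assumption about the external operators. In the representation of [7] for parity-even structures, each external polarization is an additional null vector $P_a$ with $\Delta_a=-J_a$. The Mellin variables attached to it are non-positive integers $\gamma=-j$, which are summed with kernel $(-P_{ab})^j/j!$. In (2.2) its $s_a$-integral becomes a residue at $s_a=0$.

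The two rules used in section 4.2 remain valid for this kernel. Multiplication by $y$ acts as $T$, and $y^je^{-y}$ has amplitude $(\gamma)_j$. In section 4.1 the polarizations only add finitely many derivatives with respect to $U$ and $U'$, which do not affect convergence.

Both theorems therefore hold unchanged, with $a$ and $i$ running over points and polarizations.

### 4.4 Mixed symmetry

Let $O$ have a Young diagram with rows $J_1\ge\dots\ge J_h$, where $h\le d/2$. Write $X_0=X$, and let $X_1,\dots,X_h$ be its polarizations. Set

$$A_{\alpha\beta}=\tfrac14\partial_{X_\alpha}\cdot\partial_{X_\beta},\qquad E_{\alpha\beta}=X_\alpha\cdot\partial_{X_\beta}.$$

Transversality now means $E_{\alpha\beta}L=0$ for $\alpha<\beta$. Equation (3.5) becomes

$$\Omega=\mathcal D-\sum_{\alpha,\beta}(X_\alpha\cdot X_\beta)A_{\alpha\beta}+\tfrac12\sum_{\alpha<\beta}E_{\beta\alpha}E_{\alpha\beta},\qquad 4\mathcal D=t(2\nu+t)-\sum_jl_j(2J_j+d-2j-l_j).$$

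For $t=0$ and $0\le l_j\le J_j$, not all zero, we have $\mathcal D<0$. So outside a discrete set of $\Delta$ the Casimir equation is solved by iteration:

$$K=\sum_{N\ge0}\Big[\mathcal D^{-1}\Big(\sum_{\alpha,\beta}A_{\alpha\beta}A'_{\alpha\beta}-\tfrac12\sum_{\alpha<\beta}\mathsf E_{\alpha\beta}\mathsf E'_{\alpha\beta}\Big)\Big]^N1,\qquad \mathsf E_{\alpha\beta}u=[u,E_{\alpha\beta}].\tag{4.3}$$

Monomials with some $l_j>J_j$ are discarded at each step. The part $K_m$ of degree $m$ is a finite sum, because each $\mathsf E_{\alpha\beta}$ raises an index.

The first part of the proof of the Proposition applies, with $\sum_j jl_j$ maximized in place of $l$. The constant $\mathcal N$ is defined by (3.3) on primaries. Section 4.2 then gives

$$Q_m=-2\mathcal N\prod_{a,i}\Big(1+\sum_j\partial_a^j\partial_i^j\Big)^{-\gamma_{ai}}K_m\,M_LM_R\Big|_{\zeta=0}.\tag{4.4}$$

Here $\tau=\Delta-\sum J_j$, and there is one set of variables $\zeta^j$ for each row. The operator $A_{\alpha\beta}$ acts as $\frac12\sum_{a\ne b}T_{ab}\partial_a^\alpha\partial_b^\beta$, with $\partial^0=1$. In this case we claim (2.7) only order by order in the OPE.

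## 5. Exchange diagrams in AdS

Consider a Witten diagram that falls into two pieces when one bulk propagator is cut. By the usual dictionary [4,12], the one-particle states of that line contribute $G_O$, with $L$ and $R$ given by the two pieces. Theorems 1 and 2 thus give all the associated residues. The regular part of the amplitude depends on contact terms and is not fixed by factorization.

**The first pole.** For $m=0$ only $w_{000}=1$ contributes. In the normalization of [5],

$$Q_0=(-2)^{1-J}(\Delta+J-1)\Gamma(\Delta-1)\sum M_L^{a_1\dots a_J}M_R^{i_1\dots i_J}\prod_{a,i}(\gamma_{ai})_{n_{ai}},$$

where $n_{ai}$ counts the $j$ with $(a_j,i_j)=(a,i)$. This is the form conjectured in [5].

**Spins zero and one.** Put $L_m=\hat A^mM_L/m!$ and $R_m=\hat A^mM_R/m!$. For $J=0$,

$$Q_m=-\frac{2\Gamma(\Delta)\,m!}{(\nu+1)_m}L_mR_m,$$

as in [4,5]. For $n=4$, the terms of (2.7) are then those of Liu's first pole sequence.

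For $J=1$, transversality gives $\hat A^{m-1}\hat BM_L=(m-1)!\sum_a\gamma_aL^a_m$. In the normalization of [5] we obtain, for $m\geq1$,

$$Q_m=\frac{\Delta\Gamma(\Delta-1)\,m!}{(\nu+1)_m}\sum_{a,i}L_m^aR_m^i\Big[\gamma_{ai}-\frac{\nu}{m\sigma}\gamma_a\gamma_i\Big],$$

which is eq. (73) of [5].

**Contact vertices.** Suppose $M_L$ is a polynomial of degree $N$ in the $\gamma_{ab}$, and put $\ell=\frac12(\sum_a\Delta_a-\tau)$. Expand $M_L$ in products $\prod(\gamma_{ab})_{n_{ab}}$, with $|n|=\sum n_{ab}\le N$.

On such a product $T_{ab}$ raises $n_{ab}$ by one, and $\hat A^p$ multiplies by $(\sum\gamma_{ab}+|n|)_p$. On the pole, $\sum_{a<b}\gamma_{ab}=\ell-m$. Therefore

$$\Psi_{pqr}\prod(\gamma_{ab})_{n_{ab}}=(-1)^p\,(1-\ell-|n|)_p\;\Psi_{0qr}\prod(\gamma_{ab})_{n_{ab}} .$$

If $\ell$ is a positive integer, it follows that $Q_m=0$ for $m\ge\ell+N+J$. This is the truncation familiar from four-point diagrams [1,13], here for every spin and multiplicity.

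**Graviton exchange.** Take $d=4$, $J=2$ and four external dimensions equal to $4$. Then

$$M_L\propto\zeta_1^2-4\zeta_1\zeta_2+\zeta_2^2,$$

and similarly for $M_R$. On the $m$-th pole, $\gamma_{12}=3-m$ and $\gamma_{13}+\gamma_{14}=m+1$. With $\gamma=\gamma_{13}-\gamma_{14}$, equation (2.10) gives

$$Q_m\propto\big[(3-m)_m\big]^2\Big[v_{m0}\big(18\gamma^2+2(m+1)(m+3)\big)+16\,v_{m-1,1}\Big],$$

the last term being absent for $m=0$. The coefficients are

$$v_{00}=1,\qquad v_{10}=\tfrac13,\qquad v_{20}=\tfrac1{24},\qquad v_{01}=-\tfrac13,\qquad v_{11}=-\tfrac18 .$$

Hence

$$Q_0:Q_1:Q_2=(6\gamma^2+2):8\gamma^2:(\gamma^2-1),\qquad Q_{m\ge3}=0 .$$

This agrees with the AdS$_5$ graviton exchange amplitude, eq. (8) of [3].

*Discussion.* The spin enters (2.6) only through $\sigma$ and $\eta$, so one kernel serves all spins and all numbers of legs. For a given $J$ it is simply cut off at $q+2r\le J$.

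We have not compared (2.8) term by term with the explicit formulas for $J=2,3,4$ in [5,7]. We have also not treated fermionic exchanges, nor found a diagonal form of (4.3).

## Appendix A. Normalization and integrals

For null $\varepsilon$, the primary at the origin gives

$$\Lambda\varepsilon=(X^-)^{-\Delta}\big(\varepsilon\cdot Z-\varepsilon\cdot X\,Z^-/X^-\big)^J .$$

The primary at infinity gives the same expression with $-$ replaced by $+$. Expanding both binomials and using (3.1) and the Chu–Vandermonde sum,

$$\langle\Lambda\varepsilon,\Lambda\varepsilon'\rangle=J!\Big(\frac{\varepsilon\cdot\varepsilon'}2\Big)^J\sum_j\frac{(-J)_j}{\Gamma(\Delta+j)}=J!\Big(\frac{\varepsilon\cdot\varepsilon'}2\Big)^J\frac{\Delta-1}{(\Delta+J-1)\Gamma(\Delta)}=\frac{(\varepsilon\cdot\varepsilon')^J}{\mathcal N}.\tag{A.1}$$

Next let $U^+=1$, so that $-2X\cdot U=X^-+U^-X^+-2\vec U\cdot\vec X$. The multinomial series and (3.1) show that

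$$\langle\Gamma(\beta)(-2X\cdot U)^{-\beta},g\rangle=g(U)$$

for each monomial $g(X)\in\mathcal R$ of degree $-\beta$. Hence, weight by weight,

$$\big\langle\Gamma(\beta)(-2X\cdot U)^{-\beta},\,\Gamma(\beta)(-2X\cdot U')^{-\beta}\big\rangle=\Gamma(\beta)(-2U\cdot U')^{-\beta}=\int_0^\infty ds\,s^{\beta-1}e^{2sU\cdot U'}.\tag{A.2}$$

We also need the following form of Symanzik's formula [14]. If the $\gamma_a$ and $\gamma_i$ have positive real parts and equal sums, then

$$\int\prod_Ids_I\,s_I^{\gamma_I-1}\,\delta\Big(1-\sum_is_i\Big)\prod_{a,i}y_{ai}^{n_{ai}}e^{-y_{ai}}=\int\prod_{a<k,\,i<n}\frac{d\gamma_{ai}}{2\pi i}\prod_{a,i}\Gamma(\gamma_{ai}+n_{ai})P_{ai}^{-\gamma_{ai}}.\tag{A.3}$$

The matrix $\gamma_{ai}$ has row sums $\gamma_a$, column sums $\gamma_i$, and entries of positive real part.

To prove it, Mellin transform the left side in the $P_{ai}$ with $a<k$ and $i<n$. The remaining $n-1$ variables $y_{ai}$ can replace the $s_I$ as integration variables, with unit Jacobian in the logarithms. Every integral is then a Gamma function, and Mellin inversion gives (A.3).

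## Appendix B. Solution of the Casimir equation

We verify (3.6) for the unrestricted sum over $p,q,r$, as an identity of rational functions of $\nu$ and $\eta$, with $\sigma=\nu+\eta$. The right side of (3.6) never lowers $l$, so the sum may afterwards be restricted to $l\le J$.

The generating function is

$$(1-By+ACy^2)^{-\nu}=\sum_q\frac{(\nu)_q}{q!}\Phi_q\,y^q .$$

On it, $\mathsf E$ acts as $Cy(y\partial_y+2\nu)$. Together with the Gegenbauer recurrence this gives

$$B\Phi_q=\Phi_{q+1}+\alpha_qAC\,\Phi_{q-1},\qquad \mathsf E\Phi_q=(\nu+q)\alpha_q\,C\,\Phi_{q-1},\qquad\alpha_q=\frac{q(2\nu+q-1)}{(\nu+q)(\nu+q-1)}.$$

Consequently

$$B\Psi_{pqr}=\Psi_{p,q+1,r}+\alpha_q\Psi_{p+1,q-1,r+1},\qquad \mathsf E\Psi_{pqr}=p\,\Psi_{p-1,q+1,r}+(\nu+p+q)\alpha_q\Psi_{p,q-1,r+1}.$$

**Off-diagonal terms.** The only ones in (3.6) are $\Psi_{p,q+1,r}\Psi'_{p+1,q-1,r+1}$ and their transposes. Their coefficient is

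$$\tfrac12\alpha_q\big[w_{pqr}-(p+1)(\nu+p+q+1)w_{p+1,q,r}\big],$$

which vanishes by (2.6).

**Diagonal terms.** With $w=0$ when an index is negative, these require

$$\begin{aligned}\mathcal Dw_{pqr}={}&w_{p-1,q,r}+w_{p,q,r-1}+\tfrac12\big[w_{p,q-1,r}-(p+1)^2w_{p+1,q-1,r}\big]\\&+\tfrac12\alpha_{q+1}^2\big[w_{p-1,q+1,r-1}-(\nu+p+q+1)^2w_{p,q+1,r-1}\big],\end{aligned}$$

where

$$\mathcal D=p(\nu+p+q)+\tfrac12q(\sigma+q-1)+r(\eta+q+r-1).$$

Insert $w_{pqr}=w_{0qr}/(p!\,(\nu+q+1)_p)$. All dependence on $p$ cancels, leaving

$$\big[q(\sigma+q-1)+2r(\eta+q+r-1)\big]w_{0qr}=2w_{0,q,r-1}+\frac{\nu+q-1}{\nu+q}w_{0,q-1,r}-\frac{(q+1)^2(2\nu+q)^2}{(\nu+q)^2}w_{0,q+1,r-1}.\tag{B.1}$$

Equation (2.6) can be written as

$$w_{0qr}=\frac{(\nu)_q\;g_{qr}}{q!^2\,(2\nu)_q\,r!\,(\eta)_r},\qquad g_{q0}=\frac{q!\,(2\nu)_q}{(\nu+1)_q(\sigma)_q},\qquad g_{q,r+1}=g_{qr}-g_{q+1,r}.$$

Using $g_{q,r-1}=g_{qr}+g_{q+1,r-1}$, equation (B.1) becomes $qI_{qr}=0$, where

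$$I_{qr}=(\nu+q)(\sigma+q-1+2r)\,g_{qr}-q(2\nu+q-1)\,g_{q-1,r}-r(\eta+r-1)\,g_{q+1,r-1}.$$

For $q\ge1$ the formula for $g_{q0}$ gives $I_{q0}=0$.

Now express $I_{q,r+1}$ and $I_{qr}-I_{q+1,r}$ through $g_{q-1,r}$, $g_{qr}$ and $g_{q+1,r}$. The coefficients of the first two agree. Those of the third differ by $\sigma-\nu-\eta=0$. Thus

$$I_{q,r+1}=I_{qr}-I_{q+1,r},$$

and $I_{qr}=0$ for all $q\ge1$ by induction on $r$. This proves (3.6).

## Appendix C. Conserved currents

Now $\eta=-\nu$ and $\nu=J+\frac d2-2$. In this appendix $L$ and $R$ are transverse and obey (2.9), that is,

$$(\nu B-FC)L=(\nu B-FC)R=0 .$$

Applying $A^pB^qC^r$ and using (3.2) gives

$$(\nu-r)A^pB^{q+1}C^rL=2q\,A^{p+1}B^{q-1}C^{r+1}L+FA^pB^qC^{r+1}L.\tag{C.1}$$

The monomial on the left annihilates $L$ unless $2r<J$, and in that range $\nu-r>0$. Define

$$S_{pr}=\langle A^pC^rL,\,A^pC^rR\rangle,\qquad Y_{pr}=\langle A^pBC^rL,\,A^pBC^rR\rangle .$$

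### C.1 The quadratic Casimir

Put $x=\nu+1$ and $e=x+p-r$. On $A^pC^rL$ the commutator $[E,F]$ equals $-2e$. Pair the case $q=0$ of (C.1) with its counterpart for $R$. For $r\ge1$ this gives

$$p^2Y_{p-1,r}-(x-r)^2Y_{p,r-1}-2e\,S_{pr}=0.\tag{C.2}$$

Write $v_{pr}=e\,\kappa_{pr}$, where $1/\kappa_{pr}=x\,p!\,r!\,(x+1)_p(1-x)_r$. With $\mathcal D=p(\nu+p)-r(x-r)$, equation (3.5) gives

$$\begin{aligned}K_c(\Omega L,R)&=\sum v_{pr}\big[\mathcal DS_{pr}-S_{p+1,r}-S_{p,r+1}-\tfrac12Y_{pr}+\tfrac12p^2Y_{p-1,r}\big]\\&=\sum\kappa_{pr}\big[re\,S_{pr}+\tfrac12p\,(x+p-xe)\,Y_{p-1,r}\big].\end{aligned}$$

This is the sum of the relations (C.2) with coefficients $-\frac12r\kappa_{pr}$, over $1\le r\le\frac{J+1}2$. Hence $K_c(\Omega L,R)=0$.

### C.2 The other Casimirs

For special $d$ and $J$ the number $\mathcal D$ can vanish at $(p,r)\neq(0,0)$, so we need more than $\Omega$.

The operators $A,B,C,E$ and their adjoints generate $\mathfrak{sp}(4)$. Let $z$ be a central element of its enveloping algebra, and let $\chi(z)$ be its eigenvalue on harmonic functions of degrees $(-\Delta,J)$. We claim that

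$$K_c\big((z-\chi(z))L,R\big)=0.\tag{C.3}$$

We first note a consequence of (C.1). Among the non-zero functions $A^pC^rL$, choose one with $p+r$ maximal, and among those one with $r$ maximal. This function is harmonic.

*Large $d$.* At fixed $J$ and large $d$, we have $\mathcal D\ne0$ for all $(p,r)\ne(0,0)$ with $2r\le J$. Decompose $L=L_0+\Omega L_1$ within the conserved functions, as in section 3.2. By the observation just made, $L_0$ is harmonic. Then $K_c(L,R)=\langle L_0,R\rangle$, and (C.3) follows.

*Reduction to the $S_{pr}$.* For general $d$, normal ordering of $z$ writes the left side of (C.3) in terms of pairings $\langle uL,u'R\rangle$. Each of these reduces to the $S_{pr}$. To see this, remove the factors of $B$ by (C.1), and move any resulting $F$ across the pairing as $E$. Each such move raises $l\le J$, so the process ends. The left side of (C.3) is therefore

$$\sum_{p\ge0}\sum_{2r\le J}c_{pr}(d)\,S_{pr},$$

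where the $c_{pr}$ are rational in $d$ and regular for $d\ge3$.

*Independence of the $S_{pr}$.* Take $n=4$ with equal external dimensions, and

$$M_L=\sum_j\frac{(-1)^j\,\zeta_1^j\zeta_2^{J-j}}{j!\,(J-j)!\,(\tau/2)_j(\tau/2)_{J-j}},$$

and similarly $M_R$. This is the unique transverse structure, and it has parity $(-1)^J$ under $1\leftrightarrow2$. It is conserved, because $(\nu B-FC)L$ is a transverse structure of spin $J-1$ with the wrong parity.

Different values of $p+r$ give different powers of $P_{12}$. At fixed $p+r$, the bracket (2.4) for $S_{pr}$ is a polynomial in $\gamma_{13}-\gamma_{14}$ of degree exactly $J-2r$. Indeed, its leading coefficient is proportional to the square of $(\partial_1\partial_2)^rM_L$ at $\zeta=(1,-1)$, where all terms have the same sign. So the $S_{pr}$ are linearly independent.

It follows that the $c_{pr}$ vanish for all large $d$, and hence identically. This proves (C.3) for every $d\ge3$.

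### C.3 Conclusion

At fixed weight, write $L$ as $L_0$ plus terms of the form $(z-\chi(z))L_1$, with $L_0$ in the generalized eigenspace of $\chi$. All these functions are conserved and transverse.

By Harish-Chandra's theorem, the central character of a harmonic function $A^pC^rL_0$ determines the unordered pair

$$\{(\nu+2p)^2,\;(\nu+1-2r)^2\}.$$

For $2r\le J$ this pair equals $\{\nu^2,(\nu+1)^2\}$ only when $p=r=0$. So $L_0$ is harmonic.

The terms $(z-\chi(z))L_1$ do not contribute to $K_c$, by (C.3). They are also orthogonal to $\Lambda\psi'$, as normal ordering of $z$ shows. The chain (3.8) therefore holds for $K_c$, with any representatives of $\psi,\psi'$ modulo null states. This gives $G_O=\mathcal NK_c(L,R)$.

## References

[1] H. Liu, *Scattering in anti-de Sitter space and operator product expansion*, hep-th/9811152.

[2] G. Mack, *D-independent representation of conformal field theories in D dimensions via transformation to auxiliary dual resonance models. Scalar amplitudes*, arXiv:0907.2407.

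[3] J. Penedones, *Writing CFT correlation functions as AdS scattering amplitudes*, arXiv:1011.1485.

[4] A. L. Fitzpatrick, J. Kaplan, J. Penedones, S. Raju and B. C. van Rees, *A natural language for AdS/CFT correlators*, arXiv:1107.1499. See also M. F. Paulos, *Towards Feynman rules for Mellin amplitudes in AdS/CFT*, arXiv:1107.1504.

[5] V. Gonçalves, J. Penedones and E. Trevisani, *Factorization of Mellin amplitudes*, arXiv:1410.4185.

[6] V. Gonçalves, M. Nocchi and X. Zhou, *Dissecting supergraviton six-point function with lightcone limits and chiral algebra*, arXiv:2502.10269.

[7] Z. Huang and Y. Tang, *Spinning Mellin amplitudes*, arXiv:2510.07388.

[8] R. Howe, *Remarks on classical invariant theory*, Trans. Amer. Math. Soc. 313 (1989) 539. R. M. Asherova, Yu. F. Smirnov and V. N. Tolstoy, *Projection operators for simple Lie groups*, Theor. Math. Phys. 8 (1971) 813.

[9] H. De Bie, D. Eelbode and M. Roels, *The harmonic transvector algebra in two vector variables*, arXiv:1510.06566. M. S. Costa, T. Hansen, J. Penedones and E. Trevisani, *Projectors and seed conformal blocks for traceless mixed-symmetry tensors*, arXiv:1603.05551. D. V. Bulgakova, Y. O. Goncharov and T. Helpin, *Construction of the traceless projection of tensors via the Brauer algebra*, arXiv:2212.14496.

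[10] E. Hijano, P. Kraus, E. Perlmutter and R. Snively, *Witten diagrams revisited: the AdS geometry of conformal blocks*, arXiv:1508.00501. C. B. Jepsen and S. Parikh, *Propagator identities, holographic conformal blocks, and higher-point AdS diagrams*, arXiv:1906.08405.

[11] M. S. Costa, J. Penedones, D. Poland and S. Rychkov, *Spinning conformal correlators*, arXiv:1107.3554.

[12] M. S. Costa, V. Gonçalves and J. Penedones, *Spinning AdS propagators*, arXiv:1404.5625.

[13] E. D'Hoker, D. Z. Freedman and L. Rastelli, *AdS/CFT 4-point functions: how to succeed at z-integrals without really trying*, hep-th/9905049.

[14] K. Symanzik, *On calculations in conformal invariant field theories*, Lett. Nuovo Cim. 3 (1972) 734.
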